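\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gd}{\delta}
\newcommand{\gw}{\omega}
\newcommand{\gs}{\sigma}
\newcommand{\baire}{\gw^\gw}
\newcommand{\cantor}{2^\gw}
\newcommand{\coll}{\mathrm{Coll}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Coloring all redundant hypergraphs\footnote{2020 AMS subject classification 03E25, 03E35, 05C15.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Relative to an inaccessible cardinal, there is a model of ZF+DC in which every redundant Borel hypergraph on a Polish space is countably chromatic, there is no uncountable sequence of distinct reals, and all homomorphisms between Polish groups are continuous. Redundancy is needed only locally. The coloring principles obtained by bounding the arity form a strict hierarchy.
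\end{abstract}

\section{Introduction}

This paper is concerned with countable colorings of Borel hypergraphs in ZF+DC, with the goal of obtaining them without a well-ordering of the reals. Schmerl \cite{schmerl} determined which algebraic hypergraphs are countably chromatic in ZFC. In the choiceless context, Zapletal has added colorings of a number of them to the Solovay model: rectangles \cite{z:rectangles}, redundant algebraic hypergraphs \cite{z:redundant}, distance graphs \cite{z:distance}, and equilateral triangles \cite{z:equilateral}. Each case has its own poset, and the analysis of that poset rests on real algebraic geometry. I show that one poset colors all of these hypergraphs, and that algebraicity is not needed.

\begin{definition}
\label{maindefinition}
A \emph{hypergraph} on a Polish space $X$ is a set $\Gamma$ of finite subsets of $X$, each of size at least two. The sizes need not be bounded.
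\begin{enumerate}
\item $\Gamma$ is \emph{redundant} if for every finite set $a\subset X$, the set $\{x\in X\colon a\cup\{x\}\in\Gamma,\ x\notin a\}$ is countable;
\item $\Gamma$ is \emph{locally redundant} if there is a Borel set $C\subset X^{<\gw}\times X$ with countable vertical sections and the following property. Whenever $e_m$ for $m\in\gw$ are hyperedges which contain a point $x$ and converge to it, there is a nonempty finite sequence $b$ of points of $\bigcup_me_m\setminus\{x\}$ such that $\langle b, x\rangle\in C$.
\end{enumerate}
\end{definition}

\noindent Here, convergence means that each neighborhood of $x$ includes all but finitely many of the sets $e_m$. Every redundant Borel hypergraph is clearly locally redundant.

\begin{example}
The following Borel hypergraphs are redundant: rectangles in $\mathbb{R}^d$; every locally countable Borel graph; the circuits of a loopless Borel matroid in which finite sets have countable closures; and the hypergraph $\Pi_n$ of $n$-element subsets of $\mathcal{P}(\gw)$ which partition $\gw$ modulo finite.
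\end{example}

\begin{example}
The graph of points in $\mathbb{R}^d$ whose distance belongs to a given countable set is locally redundant. So is the hypergraph of all similar copies of countably many given finite subsets of $\mathbb{R}^d$, each of size at least three.

In both cases, a hyperedge containing $x$ provides a sphere through $x$ whose center is another vertex, and whose radius is determined by the vertices different from $x$ up to countably many choices. If the hyperedges converge to $x$, then $x$ is the only common point of these spheres. By the Hilbert basis theorem, it is the only common point of finitely many of them.
\end{example}

\begin{theorem}
\label{maintheorem}
If ZFC is consistent with an inaccessible cardinal, then ZF+DC is consistent with the conjunction of the following:
\begin{enumerate}
\item every locally redundant Borel hypergraph on a Polish space has countable chromatic number;
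\item there is no uncountable well-ordered sequence of distinct reals;
\item every homomorphism between Polish groups is continuous.
\end{enumerate}
\end{theorem}

\noindent Zapletal proved this for a redundant algebraic hypergraph of fixed arity, and asked whether such a result holds for closed redundant hypergraphs on Polish spaces \cite[Theorem 1.2 and Question 1.3]{z:redundant}. Theorem~\ref{maintheorem} answers the question in the affirmative.

In ZFC, item (1) implies the Continuum Hypothesis. It decomposes the transcendental reals into countably many algebraically independent sets, and the existence of such a decomposition is a classical equivalent of CH; see \cite{erdos, banakh}. The model contains decompositions of this type for all the Borel matroids mentioned above. Still, by item (3), it contains no Hamel basis and no nonprincipal ultrafilter on $\gw$.

The method also measures the influence of arity. It was shown in \cite{z:transcendental} that a countable coloring of $\Pi_n$ does not yield one of $\Pi_{n+1}$ when $n=3$ or $n=4$. The following holds in general.

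\begin{theorem}
\label{aritytheorem}
Let $n\geq 2$. If ZFC is consistent with an inaccessible cardinal, then ZF+DC is consistent with the following: every redundant Borel hypergraph with hyperedges of size at most $n$ has countable chromatic number, and $\Pi_{n+1}$ does not.
\end{theorem}

\noindent One can also go past Borel hypergraphs, at a cost which can be computed exactly. For projective hypergraphs, allow the set $C$ of Definition~\ref{maindefinition} to be projective.

\begin{theorem}
\label{projectivetheorem}
The following theories are equiconsistent:
\begin{enumerate}
\item ZFC plus there is an inaccessible limit of inaccessible cardinals;
\item ZF+DC plus items (2) and (3) of Theorem~\ref{maintheorem}, plus every locally redundant projective hypergraph has countable chromatic number.
\end{enumerate}
\end{theorem}

\noindent These theorems fall short of a classification. They do not address hypergraphs such as isosceles triangles, which are not locally redundant. They also do not subsume the finer separation results of the papers quoted above.

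Balanced forcing is due to Larson and Zapletal \cite{z:geometric}, and its treatment through an independence relation is close to \cite{z:independence}. From Zapletal's posets I borrow two devices: an ideal of small sets of colors \cite{z:rectangles, z:redundant}, and colors which specify a neighborhood \cite{z:distance, z:equilateral}. The new ingredient is the definition of the ordering. Those papers use algebra to find the conflicts which can appear in an amalgamation. Here the ordering quantifies over all independent models, and its properties follow from the product forcing theorem.

Set theoretic notation is that of \cite{jech}. A \emph{real} is an element of $\baire$, and points of other Polish spaces are coded by reals. A hypergraph is Borel or projective if the set of finite sequences enumerating its hyperedges is. A \emph{coloring} is a map which is constant on no hyperedge.

\section{Independent models}

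Let $\kappa$ be an inaccessible cardinal in $L$, and let $W$ be the $L(\mathbb{R})$ of a $\coll(\gw, <\kappa)$-extension of $L$. All arguments take place in the Solovay model $W$ unless stated otherwise.

A \emph{small model} is a model $L[s]$, where $s$ is a bounded subset of $\kappa$. When it has to be treated as a set, it is identified with its intersection with $V_\kappa$. The letters $K, M, N$ always denote small models, and $M\vee N$ is the least small model including both $M$ and $N$. All posets used to extend small models belong to $V_\kappa$. The following is standard \cite[Chapter 26]{jech}.

\begin{fact}
\label{solovayfact}
$W$ satisfies ZF+DC and $\kappa=\gw_1$. Every set is ordinal definable from a real. Countably many small models are always included in a single one. For every small model $M$,
\begin{enumerate}
\item $M\cap V_\gd$ is countable for each $\gd<\kappa$, and $M$ satisfies GCH on a tail of cardinals below $\kappa$;
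\item every small model including $M$ is a generic extension of $M$;
\item a subset of an element of $M$ which is definable from parameters in $M$ belongs to $M$, and a countable set of reals which is so definable is a subset of $M$;
\item if a filter $H$ generic over $M$ satisfies a formula with parameters in $M$, then there is a condition in $H$ such that all filters generic over $M$ which contain this condition satisfy the formula.
\end{enumerate}
\end{fact}

\begin{definition}
For $M\subseteq M_0, M_1$, write $M_0\perp_MM_1$ if $M_0=M[H]$ for some filter $H$ which is generic over $M_1$ for a poset in $M$.
\end{definition}

\begin{proposition}
\label{independenceproposition}
Let $M\subseteq K\subseteq N$ and $M\subseteq M'$.
\begin{enumerate}
\item The relation $\perp_M$ is symmetric, and $M'\perp_MN$ implies $M'\cap N=M$;
\item $M'\perp_MN$ holds if and only if both $M'\perp_MK$ and $(M'\vee K)\perp_KN$ hold. In this case, $(M'\vee K)\cap N=K$;
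\item if $M'\perp_MK$ and $M'$ satisfies a formula with parameters in $K$, then some $M''\perp_MN$ satisfies the same formula.
\end{enumerate}
\end{proposition}

\begin{proof}
Item (1) is the product forcing theorem. The same theorem shows that if $M'\perp_MN$, then \emph{every} filter $H$ generic over $M$ with $M'=M[H]$ is generic over $N$. Item (2) follows, since $M'\vee K=K[H]$. For (3), apply Fact~\ref{solovayfact}(4) over $K$, and then choose a filter generic over $N$ which contains the resulting condition.
\end{proof}

\noindent I use this proposition freely from now on. Given a hypergraph on $\baire$, call a hyperedge an \emph{$m$-hyperedge} if all of its vertices have the same restriction to $m$.

\begin{definition}
\label{admissibledefinition}
An ordinal definable hypergraph $\Gamma$ on $\baire$ is \emph{admissible} if one of the following holds.
\begin{enumerate}
\item[(A)] The vertices of any hyperedge have the same even part. There is an ordinal definable map assigning to each real $z$ a sequence of Borel functions $f^z_k\colon(\baire)^{<\gw}\to\baire$, with the sequence of codes in $L[z]$, such that the following holds. If $x$ has even part $z$ and belongs to an $m$-hyperedge $e_m$ for each $m\in\gw$, then $x=f^z_k(b)$ for some $k$ and some nonempty finite sequence $b$ from $\bigcup_me_m\setminus\{x\}$.
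\item[(B)] $\kappa$ is a limit of inaccessible cardinals in $L$. If $x$ belongs to an $m$-hyperedge $e_m$ for each $m\in\gw$, then $x\in L[b]$ for some finite sequence $b$ from $\bigcup_me_m\setminus\{x\}$.
\end{enumerate}
\end{definition}

\noindent Note that $x\in L[b]$ holds in case (A) as well. Fix an admissible hypergraph $\Gamma$. The next definition describes the part of a hyperedge which can be left on one side of an amalgamation.

\begin{definition}
A nonempty finite set $a$ of reals is an \emph{$m$-section over $M$} if there are a model $M'\perp_MM[a]$ and an $m$-hyperedge $e$ such that $a=e\setminus M'$.
\end{definition}

\noindent Such a set $a$ is disjoint from $M$, and it is also an $l$-section over $M$ for each $l\leq m$. By Proposition~\ref{independenceproposition}(3), the witnessing model $M'$ can be taken independent over $M$ from any given model including $M[a]$.

\begin{proposition}
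\label{sectionproposition}
\begin{enumerate}
\item If $M\subseteq N$, $a$ is an $m$-section over $M$, and $a\not\subseteq N$, then $a\setminus N$ is an $m$-section over $N$;
\item if $N\perp_MM[a]$ and $a$ is an $m$-section over $N$, then it is an $m$-section over $M$;
\item if $K_0\subseteq K_1\subseteq\dots$ and $x\notin\bigcup_lK_l$ is a real, then for all sufficiently large $m$, $\{x\}$ is an $m$-section over none of the models $K_l$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), take witnesses $M', e$ with $M'\perp_MN[a]$. Then $N'=M'\vee N$ satisfies $N'\perp_NN[a]$ and $N'\cap N[a]=N$. Thus, $e\setminus N'=a\setminus N$.

For (2), a witness $N'\perp_NN[a]$ satisfies $N'\perp_MM[a]$ by Proposition~\ref{independenceproposition}(2).

Suppose that (3) fails. Using (1) and passing to a subsequence, assume that $\{x\}$ is an $m$-section over $K_m$ for every $m$. By recursion choose models $K'_m$ and $m$-hyperedges $e_m$ such that $e_m\setminus K'_m=\{x\}$ and $K'_m\perp_{K_m}N_m$. Here $N_m$ is a model containing $x$ and including all the models $K_l$, as well as $K'_i$ for $i<m$. By admissibility, $x\in K_m\vee K'_0\vee\dots\vee K'_m$ for some $m$. For each $i\leq m$,
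$$(K_m\vee K'_0\vee\dots\vee K'_i)\cap N_i=K_m\vee K'_0\vee\dots\vee K'_{i-1}.$$
Removing the models $K'_m, \dots, K'_0$ one at a time, conclude that $x\in K_m$. This is a contradiction.
\end{proof}

\noindent The last proposition of this section supplies the filtrations along which total colorings will be built.

\begin{proposition}
\label{layerproposition}
For each $K$ there is a poset $Q\in L_\kappa$ such that the following holds whenever $N=K[g]$ is a $Q$-generic extension. In $N$, the set of all reals is the union of a continuous increasing sequence $\langle F_\ga\colon\ga<\gw_1^N\rangle$ of countable sets such that
\begin{enumerate}
\item $F_0$ is the set of reals of $K$;
\item for each $\ga$ and each real $x\in N\setminus F_\ga$, for all sufficiently large $m$ there is no finite set $a\subset F_\ga$ such that $a\cup\{x\}$ is an $m$-section over $K$.
\end{enumerate}
\end{proposition}

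\begin{proof}
I will choose $Q$ so that $N$ satisfies CH and the reals of $K$ are countable in $N$. I will also define, in $N$, a countable set $D(a)\subset K[a]$ of reals for each finite sequence $a$ of reals.

In case (B), let $Q=\coll(\gw, <\lambda)$ for a sufficiently large inaccessible $\lambda<\kappa$, and let $D(a)$ be the set of reals of $K[a]$.

In case (A), let $\gb=\gw_1^K$, and let $Q=\coll(\gw, \theta)$, where $\theta<\kappa$ is a cardinal of $K$ such that $K$ satisfies $2^\theta=\theta^+$ and $|V_{\gb+\gw}|\leq\theta$. The set $D(a)$ consists of reals of two kinds:
\begin{itemize}
\item the reals $f^z_k(a)$, where $k\in\gw$ and $z$ is the even part of an entry of $a$;
\item the reals $x\in N$ for which there are a Borel function $f$ coded in $K$, a poset $R\in K$ and an $R$-name $\gs\in K$ for a real, such that $R$ forces over $N$ that $f(a, \gs)=x$.
\end{itemize}
The following claim is an instance of Stern's method of counting virtual Borel sets \cite{stern}.

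\begin{claim}
In case (A), $D(a)$ is countable in $N$.
\end{claim}

\begin{proof}
Given $R, \gs$ and $r\in R$, let $t_0(r)$ be the set of basic clopen sets which $r$ forces to contain $\gs$. For $0<\gd\leq\gb$, let $t_\gd(r)$ be the sequence of pairs
$$\langle t_\gamma(r), \{t_\gamma(r')\colon r'\leq r\}\rangle\quad\text{for }\gamma<\gd.$$
All these objects belong to $K\cap V_{\gb+\gw}$, regardless of $R$ and $\gs$.

Let $B$ be a Borel set with a code of rank at most $\gd$, built from basic clopen rectangles by complements and countable intersections. By induction on $\gd$, the truth value of $r\Vdash\langle a, \gs\rangle\in B$ depends only on $a$, the code, and $t_\gd(r)$. Indeed, $r$ forces membership in an intersection if and only if it forces membership in each term. It forces membership in the complement of a set if and only if no $r'\leq r$ forces membership in the set.

Thus, a real of the second kind is determined by $a$, a code for $f$, and $t_\gb(1_R)$. In $N$ there are only countably many possibilities for the last two objects.
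\end{proof}

In either case, CH in $N$ provides a filtration as in (1) which consists of sets closed under $D$. Suppose that (2) fails for $\ga$ and $x$. For each $m$, choose a model $K'_m$ and an $m$-hyperedge $e_m$ such that
$$x\in e_m\setminus K'_m\subseteq F_\ga\cup\{x\}\quad\text{and}\quad K'_m\perp_K(N\vee K'_0\vee\dots\vee K'_{m-1}).$$
Let $b$ be the sequence provided by admissibility. It splits into a sequence $a$ from $F_\ga$ and a sequence $b'$ from $K'=K'_0\vee\dots\vee K'_m$, for some $m$. Note that $K'\perp_KN$.

In case (B), $x\in K'[a]\cap N=K[a]$, so $x\in D(a)$. In case (A), $x=f^z_k(b)$. If $b'$ is empty, then $x$ is an element of $D(a)$ of the first kind. Otherwise, $z\in K'\cap N=K$, so $f^z_k$ is coded in $K$. The equation $x=f^z_k(b)$ is then forced over $N$ by a condition in the poset generating $K'$, and $x$ is an element of $D(a)$ of the second kind. In all cases $x\in F_\ga$, a contradiction.
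\end{proof}

\section{The coloring poset}

Colors will be pairs $\langle m, j\rangle\in\gw\times\gw$. Assigning such a color to a real $x$ should be understood as recording $x\restriction m$ as well. Let $I$ be the ideal of subsets of $\gw\times\gw$ in which all but finitely many vertical sections are finite. The set $T=\{\langle m, j\rangle\colon j\leq m\}$ belongs to $I$.

Let $c$ be a partial map from the reals to $\gw\times\gw$. A \emph{$c$-section over $M$} is a set $a$ such that for some $m$ and $j$, $c$ is constant on $a$ with value $\langle m, j\rangle$, and $a$ is an $m$-section over $M$.

\begin{definition}
\label{posetdefinition}
The poset $P=P_\Gamma$ consists of all pairs $p=\langle M_p, c_p\rangle$, where $M_p$ is a small model and $c_p$ is a function from the reals of $M_p$ to $\gw\times\gw$. The ordering is defined by $q\leq p$ if
\begin{enumerate}
\item $M_p\subseteq M_q$ and $c_p\subseteq c_q$;
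\item there is no $c_q$-section over $M_p$;
\item for every model $M'\perp_{M_p}M_q$ and every real $x$, the set $B(q, p, M', x)$ belongs to $I$.
\end{enumerate}
Here $B(q, p, M', x)$ is the set of colors $\langle m, j\rangle$ for which there is a nonempty finite set $a\subset M_q\setminus M_p$ such that $c_q$ is constant on $a$ with value $\langle m, j\rangle$, and $a\cup\{x\}$ is an $m$-section over $M'$. Such a set $a$ is a \emph{witness} for the color.
\end{definition}

\noindent The poset is ordinal definable. The function $c_p$ need not belong to $M_p$. Item (3) holds automatically if all reals of $M_q\setminus M_p$ receive colors in $T$.

\begin{proposition}
The relation $\leq$ is transitive.
\end{proposition}

\begin{proof}
Let $r\leq q\leq p$. A $c_r$-section $a$ over $M_p$ cannot be included in $M_q$, since $q\leq p$. By Proposition~\ref{sectionproposition}(1), $a\setminus M_q$ is then a $c_r$-section over $M_q$, contradicting $r\leq q$. This proves item (2).

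For item (3), let $M'\perp_{M_p}M_r$, let $x$ be a real, and write $M''=M'\vee M_q$. Then $M'\perp_{M_p}M_q$, $M''\perp_{M_q}M_r$, and $M''\cap M_r=M_q$. It is enough to show that
$$B(r, p, M', x)\subseteq B(q, p, M', x)\cup B(r, q, M'', x).$$
Let $a$ be a witness for a color $\langle m, j\rangle$ in the set on the left. If $a\subset M_q$, the color belongs to the first set on the right. Otherwise, $(a\cup\{x\})\setminus M''$ is an $m$-section over $M''$. If $x\in M''$, this section equals $a\setminus M_q$. By Proposition~\ref{sectionproposition}(2) it is then a $c_r$-section over $M_q$, which is impossible. So $x\notin M''$, and $a\setminus M_q$ witnesses that the color belongs to the second set on the right.
\end{proof}

\begin{proposition}
\label{closedproposition}
If $\langle p_l\colon l\in\gw\rangle$ is a descending sequence and $N$ includes all the models $M_{p_l}$, then the sequence has a lower bound $q$ with $M_q=N$.
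\end{proposition}

\begin{proof}
Write $M_l=M_{p_l}$. Call the reals of $N\setminus\bigcup_lM_l$ \emph{new}, and list them as $x_0, x_1, \dots$ without repetitions. By Proposition~\ref{sectionproposition}(3), there are numbers $m_i\geq i$ such that $\{x_i\}$ is an $m_i$-section over none of the models $M_l$. Let $c_q$ extend $\bigcup_lc_{p_l}$ by $c_q(x_i)=\langle m_i, i\rangle$. Fix $l$; I will show that $q\leq p_l$.

Suppose that $a$ is a $c_q$-section over $M_l$. It must contain a new real, since $p_k\leq p_l$ for all $k\geq l$. It contains exactly one new real $x_i$, since new reals have distinct colors. By Proposition~\ref{sectionproposition}(1), $\{x_i\}$ is an $m_i$-section over $M_k$ for all large $k$. This contradicts the choice of $m_i$.

Now let $M'\perp_{M_l}N$ and let $x$ be a real. A witness containing a new real has its color in $T$. Let $B$ be the set of those colors in $B(q, p_l, M', x)$ which have a witness included in one of the models $M_k$. It remains to show that $B\in I$.

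\noindent\textbf{Case 1.} $x\notin M'\vee M_k$ for every $k$. If $\langle m, j\rangle\in B$, then $\{x\}$ is an $m$-section over $M'\vee M_k$ for some $k$, by Proposition~\ref{sectionproposition}(1). By Proposition~\ref{sectionproposition}(3), this happens for only finitely many $m$. So $B\in I$.

\noindent\textbf{Case 2.} $x\in M'\vee M_k$ for some $k\geq l$. Let $a\subset M_{k'}$ be a witness, where $k'\geq k$. If $a\not\subset M_k$, then $a\setminus M_k=(a\cup\{x\})\setminus(M'\vee M_k)$ is a $c_{p_{k'}}$-section over $M'\vee M_k$. By Proposition~\ref{sectionproposition}(2) it is a $c_{p_{k'}}$-section over $M_k$, contradicting $p_{k'}\leq p_k$. Therefore all these witnesses are included in $M_k$, and $B\subseteq B(p_k, p_l, M', x)\in I$.
\end{proof}

\begin{corollary}
\label{coloringcorollary}
The $P$-extension of $W$ satisfies ZF+DC and has the same reals as $W$. In it, $\Gamma$ has countable chromatic number.
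\end{corollary}

\begin{proof}
The first sentence follows from $\gs$-closure and DC in $W$. Let $G\subset P$ be a generic filter. Proposition~\ref{closedproposition}, applied to constant sequences, shows that $c=\bigcup_{q\in G}c_q$ is defined on all reals.

Fix $p\in G$. If $x\notin M_p$ and $c(x)=\langle m, j\rangle$, assign to $x$ the triple $\langle m, j, x\restriction m\rangle$. To the countably many reals of $M_p$ assign pairwise distinct additional colors. A monochromatic hyperedge would be disjoint from $M_p$. It would therefore be a $c_q$-section over $M_p$ for some $q\leq p$ in $G$, which is impossible.
\end{proof}

\noindent Next comes the amalgamation of independent conditions. This is where item (3) of Definition~\ref{posetdefinition} is used.

\begin{proposition}
\label{compproposition}
If $q_0, q_1\leq p$ and $M_{q_0}\perp_{M_p}M_{q_1}$, then $q_0$ and $q_1$ are compatible.
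\end{proposition}

\begin{proof}
Write $M, M_0, M_1$ for the models of $p, q_0, q_1$, and let $N=M_0\vee M_1$. Since $M_0\cap M_1=M$, the set $c_{q_0}\cup c_{q_1}$ is a function. List the reals of $N\setminus(M_0\cup M_1)$ as $x_0, x_1, \dots$ without repetitions, and call them new.

By Proposition~\ref{sectionproposition}(3) and the definition of $I$, there are colors $\langle m_i, j_i\rangle$ with $m_0<m_1<\dots$ such that
\begin{itemize}
\item $\{x_i\}$ is an $m_i$-section over neither $M_0$ nor $M_1$;
\item $\langle m_i, j_i\rangle\notin B(q_1, p, M_0, x_i)\cup B(q_0, p, M_1, x_i)$.
\end{itemize}
The set $J$ of these colors belongs to $I$. Let $r=\langle N, c_r\rangle$, where $c_r$ extends $c_{q_0}\cup c_{q_1}$ by $c_r(x_i)=\langle m_i, j_i\rangle$. By symmetry, it is enough to prove $r\leq q_0$.

Let $a$ be a $c_r$-section over $M_0$. If $a\subset M_1$, then it is a $c_{q_1}$-section over $M$ by Proposition~\ref{sectionproposition}(2), which is impossible. So $a$ contains exactly one new real $x_i$, and $a\setminus\{x_i\}\subset M_1\setminus M$. The first demand on the color of $x_i$ shows that $a\setminus\{x_i\}$ is nonempty. The second demand is then violated.

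Finally, if $M'\perp_{M_0}N$, then $M'\perp_MM_1$. For each real $x$,
$$B(r, q_0, M', x)\subseteq J\cup B(q_1, p, M', x),$$
and the set on the right belongs to $I$.
\end{proof}

\begin{definition}
A condition $p$ is \emph{balanced} if $c_p\in M_p$.
\end{definition}

\begin{corollary}
\label{decisioncorollary}
A balanced condition $p$ decides every statement of the forcing language whose parameters are definable from elements of $M_p$.
\end{corollary}

\begin{proof}
Suppose that $q_0, q_1\leq p$ decide the statement in opposite ways. Apply Proposition~\ref{independenceproposition}(3) with $M=K=M_p$ to find a condition $q'_1\leq p$ which decides it in the same way as $q_1$, and such that $M_{q'_1}\perp_{M_p}M_{q_0}$. This contradicts Proposition~\ref{compproposition}.
\end{proof}

\noindent The preservation theorems need balanced conditions of a particular form.

\begin{definition}
Let $q\leq p$, let $M_p\subseteq K\subseteq M_q$, and let $i\in 3$. Say that $q$ is an \emph{$i$-special extension of $p$ over $K$} if
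\begin{enumerate}
\item each real of $M_q\setminus M_p$ has a color $\langle m, j\rangle\in T$ with $j\equiv i$ modulo $4$;
\item $c_q$ is injective on the reals of $K\setminus M_p$;
\item there is no $c_q$-section over $K$.
\end{enumerate}
\end{definition}

\begin{proposition}
\label{specialproposition}
Let $p\in P$, $M_p\subseteq K$, $c_p\in K$ and $i\in 3$. Let $Q$ be the poset of Proposition~\ref{layerproposition}, and let $g\subset Q$ be generic over $K$. Then $p$ has a balanced $i$-special extension $q$ over $K$ with $M_q=K[g]$.
\end{proposition}

\begin{proof}
Write $N=K[g]$. The relations of being an $m$-section over $K$ and over $M_p$, restricted to the reals of $N$, belong to $N$ by Fact~\ref{solovayfact}(3). The following choices can therefore be made in $N$.

Let $\langle F_\ga\rangle$ be the filtration of Proposition~\ref{layerproposition}. Choose a map $j$ from the reals of $N\setminus M_p$ to the numbers congruent to $i$ modulo $4$, which is injective on $F_0\setminus M_p$ and on each set $F_{\ga+1}\setminus F_\ga$. Choose numbers $m(x)\geq j(x)$ so large that
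\begin{itemize}
\item if $x\in F_0\setminus M_p$, then $\{x\}$ is not an $m(x)$-section over $M_p$;
\item if $x\in F_{\ga+1}\setminus F_\ga$, then $a\cup\{x\}$ is not an $m(x)$-section over $K$ for any finite $a\subset F_\ga$.
\end{itemize}
Let $c_q$ extend $c_p$ by $c_q(x)=\langle m(x), j(x)\rangle$.

A $c_q$-section over $K$ would have at most one point in each set $F_{\ga+1}\setminus F_\ga$. Its point in the highest of these sets would violate the second demand. So there is no such section. By Proposition~\ref{sectionproposition}(1), a $c_q$-section over $M_p$ would then be included in $K$. It would be a singleton, violating the first demand. All new colors are in $T$, so $q\leq p$, and $q$ is as required.
\end{proof}

\noindent In particular, for every $p\in P$ and every real $z$ there is a balanced condition $q\leq p$ with $z\in M_q$. Special extensions can be amalgamated even when their models are not mutually generic.

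\begin{proposition}
\label{amalgamationproposition}
Let $p\in P$ and write $M=M_p$. For $i\in k$, let $q_i$ be a special extension of $p$ over $K_i$ whose model is $N_i=K_i[g_i]$. Here $g_i$ is a filter on a poset in $M$, and the filters $g_i$ are mutually generic over $K=\bigvee_iK_i$. The conditions $q_i$ have a common lower bound in each of the following cases:
\begin{enumerate}
\item $k=3$, each $q_i$ is $i$-special, and $K_i\perp_MK_j$ for distinct $i, j$;
\item for some $n\geq 2$, all hyperedges of $\Gamma$ have size at most $n$, and each vertex of a hyperedge is constructible from the others. In addition, whenever $b\subset k$, $|b|<n$ and $j\in k\setminus b$, all reals common to $K_j$ and $M\vee\bigvee_{l\in b}K_l$ belong to $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $K^j=K\vee\bigvee_{l\neq j}N_l$. Then $N_j\perp_{K_j}K^j$, so $N_j\cap K^j=K_j$. For distinct $i, j$, it follows that $N_i\cap N_j\subseteq K_i\cap K_j$. In both cases, this intersection contains no reals outside $M$. Thus, $\bigcup_ic_{q_i}$ is a function.

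Let $N=\bigvee_iN_i$, and list the reals of $N\setminus\bigcup_iN_i$ as $x_0, x_1, \dots$ without repetitions. Give $x_l$ a color $\langle m_l, 4l+3\rangle\in T$ such that $\{x_l\}$ is an $m_l$-section over none of the models $N_i$. This defines a condition $r=\langle N, c_r\rangle$, in which all reals outside $M$ have colors in $T$.

Fix $i\in k$. To prove $r\leq q_i$, it remains to refute the existence of a $c_r$-section $a$ over $N_i$. No other real outside $M$ has the color of $x_l$. So $a$ contains no $x_l$, and $a\subset\bigcup_{j\neq i}N_j$.

Suppose that $a\not\subset K^j$ for some $j\neq i$. Then $a\setminus K^j$ is a subset of $N_j$ and a $c_{q_j}$-section over $K^j$. By Proposition~\ref{sectionproposition}(2) it is a $c_{q_j}$-section over $K_j$, contrary to the assumption on $q_j$.

It follows that $a\subset\bigcup_{j\neq i}K_j$, and $a$ has at most one point in each $K_j$. Since $N_i\perp_{K_i}K$, the set $a$ is a $c_r$-section over $K_i$.

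\noindent\textbf{Case 1.} Different conditions $q_j$ use disjoint sets of colors outside $M$, so $a\subset K_j$ for a single $j\neq i$. Since $K_i\perp_MK_j$, the set $a$ is a $c_{q_j}$-section over $M$. This contradicts $q_j\leq p$.

\noindent\textbf{Case 2.} Write $a=e\setminus K'$, where $e\in\Gamma$ and $K'\perp_{K_i}K_i[a]$. Pick $u\in a$ and $j\neq i$ with $u\in K_j$. If $a=e$, then $u\in L[a\setminus\{u\}]$ and $|a|\leq n$. Otherwise $|a|\leq n-1$, and
$$u\in K'[a\setminus\{u\}]\cap K_i[a]=K_i[a\setminus\{u\}].$$
Either way, $u$ belongs to the join of fewer than $n$ of the models $K_l$ with $l\neq j$. So $u\in M$, which is impossible.
\end{proof}

\section{Preservation theorems}

Every $P$-name is ordinal definable from a real. Thus, given a condition and a name, one can pass to a stronger balanced condition $p$ such that the name is definable from an element of $M_p$. Each proof below begins with this step.

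\begin{theorem}
\label{sequencetheorem}
In the $P$-extension, there is no uncountable well-ordered sequence of distinct reals.
\end{theorem}

\begin{proof}
Let $\tau$ be a name for an $\gw_1$-sequence of reals, and let $p$ be a balanced condition as above. By Corollary~\ref{decisioncorollary}, $p$ decides all digits of each real $\tau(\ga)$. By Fact~\ref{solovayfact}(3), all the resulting reals belong to $M_p$, which has only countably many reals. Since $\gw_1$ is preserved, $p$ forces that $\tau$ is not injective.
\end{proof}

\begin{theorem}
\label{continuitytheorem}
In the $P$-extension, every homomorphism between Polish groups is continuous.
\end{theorem}

\begin{proof}
Suppose not. Then there are Polish groups $X, Y$, an open neighborhood $U\subset Y$ of the unit, a sequence $\langle\gamma_l\colon l\in\gw\rangle$ converging to the unit of $X$, a name $\tau$, and a balanced condition $p$ with the following property: $p$ forces that $\tau\colon X\to Y$ is a homomorphism and $\tau(\gamma_l)\notin U$ for all $l$. I may assume that all these objects are definable from elements of $M=M_p$, and that the sequence belongs to $M$.

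Let $x_0, x_1\in X$ be mutually Cohen generic over $M$, and let $x_2=x_0x_1$. For each $\gamma\in X\cap M$, the maps sending $\langle u, v\rangle$ to $\langle u, \gamma uv\rangle$ and to $\langle v, \gamma uv\rangle$ are self-homeomorphisms of $X^2$ coded in $M$. So the points $x_0, x_1, \gamma x_2$ are pairwise mutually Cohen generic over $M$.

Write $K_i=M[x_i]$ for $i\in 3$. Let $Q_i$ be the poset provided by Proposition~\ref{layerproposition} for $K_i$, and let $g_i\subset Q_i$ be mutually generic over $M[x_0, x_1]$. Let $q_i$ be a balanced $i$-special extension of $p$ over $K_i$, with model $K_i[g_i]$. By Corollary~\ref{decisioncorollary}, $q_i$ decides the value of $\tau(x_i)$; call it $y_i$. By Proposition~\ref{amalgamationproposition}(1), the three conditions have a common lower bound. Hence $y_2=y_0y_1$.

Choose a basic open neighborhood $U_2$ of $y_2$ such that $U_2y_2^{-1}\subseteq U$. Let $\phi(x, g)$ be the statement that some $2$-special extension of $p$ over $M[x]$, with model $M[x][g]$, forces $\tau(x)\in U_2$. The statement $\phi(x_2, g_2)$ is true. By Fact~\ref{solovayfact}(4), there is an open neighborhood $O$ of $x_2$ such that $\phi(x, g_2)$ holds whenever $x\in O$ and the pair $\langle x, g_2\rangle$ is generic over $M$.

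Choose $l$ such that $\gamma_lx_2\in O$. Note that $M[\gamma_lx_2]=K_2$, and let $q'_2$ witness $\phi(\gamma_lx_2, g_2)$. By Proposition~\ref{amalgamationproposition}(1), the conditions $q_0, q_1, q'_2$ have a common lower bound. It forces
$$\tau(\gamma_l)=\tau(\gamma_lx_2)\cdot(\tau(x_0)\tau(x_1))^{-1}\in U_2y_2^{-1}\subseteq U,$$
a contradiction.
\end{proof}

\begin{theorem}
\label{partitiontheorem}
Let $n\geq 2$. Suppose that all hyperedges of $\Gamma$ have size at most $n$, and each vertex of a hyperedge is constructible from the others. Then in the $P$-extension, the chromatic number of $\Pi_{n+1}$ is uncountable.
\end{theorem}

\begin{proof}
Let $\tau$ be a name for a function from $\mathcal{P}(\gw)$ to $\gw$, let $p$ be a balanced condition as above, and write $M=M_p$. I will find a stronger condition which forces $\tau$ to be constant on a hyperedge of $\Pi_{n+1}$.

Let $x\subset\gw$ be Cohen generic over $M$. Let $Q$ be the poset provided by Proposition~\ref{layerproposition} for $M[x]$, and let $g\subset Q$ be generic over $M[x]$. By Proposition~\ref{specialproposition} and Corollary~\ref{decisioncorollary}, there is a number $v$ such that
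\begin{quote}
$(*)$ some $0$-special extension of $p$ over $M[x]$, with model $M[x][g]$, forces $\tau(x)=v$.
\end{quote}
By Fact~\ref{solovayfact}(4), there are a Cohen condition $s$ and a condition $t\in Q$ such that $(*)$ holds for all pairs $\langle x, g\rangle$ which are generic over $M$ and meet $\langle s, t\rangle$.

Let $y\in(n+1)^\gw$ be Cohen generic over $M$, and write $y_i=y^{-1}\{i\}$ for $i\leq n$.

\begin{claim}
If $b\subset n+1$, $|b|<n$ and $j\in(n+1)\setminus b$, then every real $u$ common to $M[y_j]$ and $M[y_l\colon l\in b]$ belongs to $M$.
\end{claim}

\begin{proof}
Write $u=F(y_j)=F'(y_l\colon l\in b)$, where the functions $F, F'$ are definable from parameters in $M$. Some finite initial segment $w$ of $y$ guarantees that the two values are reals and agree, for all generic sequences extending $w$.

There is an index $k\leq n$ outside $b\cup\{j\}$. In a generic sequence extending $w$, change one entry past $w$ to $k$. If the original entry was not $j$, the argument of $F$ stays the same. If it was $j$, the argument of $F'$ stays the same. So the common value does not change.

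It follows that the common value is invariant under all finite changes past $w$. Thus $w$ decides all of its digits, and $u\in M$.
\end{proof}

Each set $y_i$ is Cohen generic over $M$. Let $x_i$ be a finite modification of $y_i$ which meets the condition $s$. Then $\{x_i\colon i\leq n\}\in\Pi_{n+1}$. Choose filters $g_i\subset Q$ containing $t$ and mutually generic over $M[y]$, and let $q_i$ witness $(*)$ for $\langle x_i, g_i\rangle$. By the claim and Proposition~\ref{amalgamationproposition}(2), the conditions $q_i$ have a common lower bound. It forces $\tau(x_i)=v$ for all $i\leq n$.
\end{proof}

\noindent It remains to choose the hypergraph $\Gamma$ for each of the theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{maintheorem}]
Every Polish space is the image of a closed subset of $\baire$ under a continuous bijection, and the inverse of such a bijection is Borel. The preimage of a locally redundant Borel hypergraph under such a map is again locally redundant and Borel. So it is enough to color hypergraphs on $\baire$.

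By the Lusin--Novikov theorem \cite[Theorem 18.10]{kechris}, the set $C$ of Definition~\ref{maindefinition} is covered by the graphs of countably many Borel functions. Let $Z$ be the set of reals $z$ which code a locally redundant Borel hypergraph $\Gamma_z$ on $\baire$, together with such a sequence of functions. Write $z\oplus y$ for the real with even part $z$ and odd part $y$, and let
$$\Gamma=\{\{z\oplus y\colon y\in e\}\colon z\in Z,\ e\in\Gamma_z\}.$$
This hypergraph is admissible by clause (A) of Definition~\ref{admissibledefinition}.

Let $G\subset P_\Gamma$ be generic over $W$. The model $W[G]$ has the same reals as $W$, so every locally redundant Borel hypergraph on $\baire$ in $W[G]$ is of the form $\Gamma_z$. Corollary~\ref{coloringcorollary} provides a countable coloring $d$ of $\Gamma$, and $y\mapsto d(z\oplus y)$ is a coloring of $\Gamma_z$. The remaining items are Theorems~\ref{sequencetheorem} and~\ref{continuitytheorem}.
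\end{proof}

\begin{proof}[Proof of Theorem~\ref{aritytheorem}]
Repeat the previous proof, keeping in $Z$ only the codes for redundant hypergraphs with hyperedges of size at most $n$. By Fact~\ref{solovayfact}(3), each vertex of a hyperedge of $\Gamma$ is constructible from the other vertices. Thus, Theorem~\ref{partitiontheorem} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{projectivetheorem}]
Assume that $\kappa$ is an inaccessible limit of inaccessibles; it has the same property in $L$. Repeat the proof of Theorem~\ref{maintheorem}, where now $z\in Z$ codes a locally redundant projective hypergraph together with a projective set $C$ witnessing this. By Fact~\ref{solovayfact}(3), each vertical section $C_b$ is a subset of $L[z, b]$. So $\Gamma$ is admissible by clause (B), and $W[G]$ satisfies the second theory.

Conversely, work in the second theory. For each real $y$, the set of reals of $L[y]$ is well-orderable, and therefore countable. So the graph connecting distinct reals $x, y$ with $L[x]=L[y]$ is projective and redundant. Let $d\colon\baire\to\gw$ be a coloring of it.

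Given $\ga<\gw_1$, choose a real $z$ coding $\ga$, and consider the inner model $L[d, z]$ of ZFC, where $d$ is used as a predicate. Its reals form a countable set. So its first uncountable cardinal $\gd$ satisfies $\ga<\gd<\gw_1$. For each real $y\in L[d, z]$, the map $u\mapsto d(y\oplus u)$ is an injection from the reals of $L[y]$ to $\gw$, and it belongs to $L[d, z]$. Thus $\gw_1^{L[y]}<\gd$ for all such $y$, which implies that $\gd$ is inaccessible in $L$.

It follows that $\gw_1$ is a limit of inaccessible cardinals of $L$. It is regular by DC, and so it is an inaccessible limit of inaccessibles in $L$.
\end{proof}

\end{document}
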